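\documentclass{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}\newcommand{\G}{\mathcal G}\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}\newcommand{\NN}{\mathcal N}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\gp}{g^{\mathrm p}}\newcommand{\cc}{\mathfrak c}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Scattering to BGK waves for Vlasov-type equations on the $d$-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the final data problem for Vlasov-type equations on $\T^d$, $d\ge1$, around spatially inhomogeneous equilibria. The equilibrium is any planar Bernstein--Greene--Kruskal (BGK) wave with a Lipschitz, decaying profile. It may be large, it may trap particles, and it need not be stable. The asymptotic perturbation has Gevrey-$\frac1\gamma$ regularity, $\gamma>\frac12$, satisfies a support condition, and has arbitrary size. We construct a solution that scatters to it and whose electric field converges to that of the wave at a stretched exponential rate. For analytic waves in dimension one, we determine exactly which Gevrey final states supported away from the critical energies are reached with rapid damping.
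\end{abstract}

\section{Introduction}

We study the long-time behaviour of the Vlasov-type system
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=-\nabla U,\\
-\Delta U+\beta U+h(U)=q\,(\rho[f]-n_0),\qquad \rho[f]:=\int_{\R^d}f\,dv,
\end{cases}
\end{equation}
on $\T^d\times\R^d$, with $\T=\R/2\pi\Z$. Here $\beta\ge0$, $h\in C^2(\R)$, $q=\pm1$, and $n_0=n_0(x_1)$ is a continuous background density. For $q=n_0=1$, the choice $\beta=h=0$ gives the Vlasov--Poisson system (VP) for electrons. The choice $\beta=1$, $h=0$ gives the screened system, and $\beta=1$, $h(U)=e^U-1-U$ gives the system with massless electrons (VPME). The sign $q=-1$ is the gravitational one.

Near homogeneous equilibria, nonlinear Landau damping is well understood in high regularity. The first damped solutions were built from their final states by E.~Caglioti and C.~Maffei \cite{CM}, see also \cite{HV}. The Cauchy problem near Penrose-stable equilibria was solved by C.~Mouhot and C.~Villani \cite{MV}, see also \cite{BMM,GNR}. D.~Benedetto, E.~Caglioti, A.~Gagnebin, M.~Iacobelli and S.~Rossi \cite{BCGIR} solved the final data problem for Vlasov-type systems and small Gevrey perturbations of such equilibria, with $\gamma>\frac13$. Independently, A.~D.~Ionescu, B.~Pausader, X.~Wang and K.~Widmayer \cite{IPWW} reached $\gamma=\frac13$ for (VP).

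The system also has a large family of inhomogeneous equilibria, the BGK waves \cite{BGK}. They obstruct the decay of the field in low regularity \cite{LZ}, and in simulations they appear as end states when the perturbation is not small \cite{Man}. This raises the question of which BGK waves a plasma can relax to, and with which final states.

Most of what is known about damping near these waves concerns the linearized equation. Many BGK waves are unstable \cite{GS,Lin}, while spectrally stable ones were found by Y.~Guo and Z.~Lin \cite{GL}. Linear damping was proved by B.~Despr\'es \cite{D1}, by M.~Had\v zi\'c and M.~Moreno \cite{HM}, and by R.~Weder \cite{W}, for profiles that are monotone in the energy and under assumptions on the potential. For the Vlasov-HMF model we refer to \cite{FHR,FRS}. Nonlinear phase mixing over long finite times in a Kepler potential is proved in \cite{CL}.

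Here we treat the nonlinear final data problem for general BGK waves. To our knowledge, no such result was available for any BGK wave with trapped particles.

\subsection{Notation}

We write $x=(x_1,x')$ and $v=(v_1,v')$. The primed variables, and their Fourier modes $k,\ell,m\in\Z^{d-1}$, are absent if $d=1$. We set $\jp{\tau,k}=(1+\tau^2+|k|^2)^{1/2}$. A function $G$ is called Gevrey if $|\partial^\alpha G|\le C^{|\alpha|+1}\alpha!^{1/\gamma}$ for all $\alpha$. If it also has compact support, its Fourier transform is $O(e^{-c|\xi|^\gamma})$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_\HS$. The constants $c,C>0$ may depend on the equilibrium and on the final state.

By a solution of \eqref{VP} we mean a bounded continuous $f$, with locally bounded density, that is constant along the characteristics of its (log-Lipschitz) field.

For a potential $\bar U(x_1)$ we set
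\[
\bar E=-\nabla\bar U,\qquad H=\tfrac12v_1^2+\bar U(x_1),\qquad \mathcal T=v\cdot\nabla_x+\bar E\cdot\nabla_v .
\]
We denote by $\Phi_t$ the flow of $\mathcal T$. It acts on $(x_1,v_1)$ by the flow $\varphi_t$ of $B=(v_1,-\bar U')$, and on $(x',v')$ by free transport. Orbits with $H<\max\bar U$ are \emph{trapped}, and those with $H>\max\bar U$ are \emph{passing}. For passing orbits, the speed, the frequency and the angle are
\[
V(x_1,H)=\sqrt{2(H-\bar U(x_1))},\qquad \frac{2\pi}{\omega(H)}=\int_0^{2\pi}\frac{dy}{V(y,H)},\qquad \theta(x_1,H)=\omega(H)\int_0^{x_1}\frac{dy}{V(y,H)} .
\]
Then $\omega'>0$ and $dx_1dv_1=d\theta\,dH/\omega$, and $\dot\theta=\pm\omega$ for $\pm v_1>0$.

\subsection{Main result}

We make the following assumptions on the equilibrium.
\begin{itemize}
\item[(H1)] $(\bar f(x_1,v),\bar U(x_1))$ is a stationary solution of \eqref{VP}, with $\bar f\ge0$ Lipschitz and $\bar U\in C^2(\T)$.
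\item[(H2)] $|\partial_{v_1}\bar f|\le C|v_1|\jp v^{-M}$ and $|\nabla_{v'}\bar f|\le C\jp v^{-M}$, where $M=2d+5$.
\item[(H3)] Either $\beta=h=0$, or $L:=-\Delta+\beta+h'(\bar U)$ is invertible on $L^2(\T^d)$.
\end{itemize}
Assumption (H2) says that, on each family of orbits, $\bar f$ is a Lipschitz function of $(H,v')$ with decaying derivatives. Assumption (H3) always holds for the three models above.

The asymptotic perturbation is $g=g^\perp+\gp$, where both terms are real and compactly supported.
\begin{itemize}
\item[(G1)] $g^\perp$ is Gevrey in $(x,v)$ and has zero mean in $x'$. The set $H(\supp g^\perp)$ contains no critical value of $\bar U$. If $d=1$, then $g^\perp=0$.
\item[(G2)] $\gp$ is independent of $x'$ and supported on passing orbits. For each sign of $v_1$, it is Gevrey in $(\theta,H,v')$ and has zero mean in $\theta$.
\end{itemize}

\begin{thm}\label{main}
Let $d\ge1$ and $\gamma\in(\frac12,1)$, and assume (H1)--(H3) and (G1)--(G2). Then there are $T_0,a>0$ and a solution $f$ of \eqref{VP} on $[T_0,\infty)$ such that
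\[
\|E(t)-\bar E\|_{L^\infty}+\|f(t)\circ\Phi_t-(\bar f+g)\|_{L^1\cap L^\infty}\le Ce^{-at^\gamma},\qquad t\ge T_0 .
\]
If $\bar f+g\ge0$, then $f\ge0$.
\end{thm}

For $d\ge2$ the perturbation may involve trapped particles, through $g^\perp$. For $d=1$ it may not, and this restriction is necessary.

\begin{thm}\label{sharp}
Let $d=1$, $\beta=h=0$ and $\gamma\in(\frac12,1)$. Assume (H1)--(H2), with $\bar U$ analytic. Let $g(x,v)$ be a real, compactly supported Gevrey function with zero time average on every orbit, and such that $H(\supp g)$ contains no critical value of $\bar U$. The following are equivalent:
\begin{itemize}
\item[(i)] $g$ vanishes on the trapped orbits;
\item[(ii)] some solution satisfies $f(t)\circ\Phi_t\to\bar f+g$ uniformly and $\|E(t)-\bar E\|_{L^\infty}=o(t^{-7/2})$;
\item[(iii)] the conclusion of Theorem \ref{main} holds.
\end{itemize}
\end{thm}

\noindent\textbf{Remarks and novelty.}

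\begin{rem}
There is no Penrose condition, no monotonicity and no smallness in Theorem \ref{main}. The linearized operator may have unstable or embedded eigenvalues. The potential may have any number of wells, with degenerate critical points.
\end{rem}

\begin{rem}
As $t\to\infty$ we have $f(t)\rightharpoonup\bar f$ and $\|f(t)-\bar f\|_{L^2}\to\|g\|_{L^2}$. Hence every nonzero equilibrium satisfying (H1)--(H3) is the weak limit of an infinite-dimensional family of nonnegative, nonstationary solutions, provided that it has some passing particles if $d=1$. For constant $n_0$, travelling waves are covered by Galilean invariance.
\end{rem}

\begin{rem}
We do not prove uniqueness, smoothness of $f$, or stability for the Cauchy problem. For small perturbations of homogeneous Penrose-stable equilibria, \cite{BCGIR,IPWW} give uniqueness and a wider range of $\gamma$. We do not know whether the exponent $\frac12$ is optimal here.
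\end{rem}

As in \cite{CM}, we look for the field as a fixed point. As in \cite{BCGIR}, we write a backward Volterra equation and use the two-sided Laplace transform. For $e=E-\bar E$, the equation has the form
\[
e-\K_0e-\K_1e=S[e].
\]
Here $\K_0$ is the response of the equilibrium, $\K_1$ describes the echoes produced by $g$, and $S[e]$ contains the free field and the nonlinear remainder.

The symbol of $1-\K_0$ is an operator about whose spectrum nothing is assumed. We show that it has a Fredholm determinant, which we bound from below on suitable lines $\Re z=\sigma\ll1$. Trace class properties were first used for this equation in \cite{D2}. The lower bound is of Cartan's type \cite{Lev}, and shifting the contour to avoid zeros is the classical idea of Malgrange and Ehrenpreis. At frequency $R$, the inversion costs about $\exp(1/(\sigma R))$.

This loss is paid for by the delay of the echoes. A field at time $T$ can only produce an echo of frequency $R$ at a time earlier by $cT/R$. In the weight $e^{\sigma t}$, this gains $\exp(-c\sigma T/R)$, which beats the loss at every frequency once $T\gg\sigma^{-2}$. The weight $e^{t^\gamma}$ has local rate $\sigma\approx T^{\gamma-1}$, so the condition becomes $\gamma>\frac12$.

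Finally, trajectories near a separatrix diverge exponentially, which is faster than the field decays. We therefore estimate the remainder by duality, after removing a small set of energies.

Section \ref{s2} constructs a right inverse of $1-\K_0-\K_1$. Section \ref{s3} estimates the distribution function in a given field. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{s4} and \ref{s5}.

\section{A priori estimates on the electric field}\label{s2}

We begin with two facts about the unperturbed flow.

\begin{lem}\label{flow}
Let $0<\delta\le1$. On any orbit along which $|B|\ge\delta$, we have $|D\varphi_t|\le C\delta^{-2}\jp t$.
\end{lem}

\begin{proof}
Let $\dot\zeta=DB\,\zeta$ with $|\zeta(0)|=1$, and write $\zeta=\alpha_1B+\alpha_2B^\perp/|B|^2$. The field $B$ is divergence free and solves the same linear equation. Hence $\alpha_2=\det(B,\zeta)$ is constant, and substitution gives $|\dot\alpha_1|\le C|\alpha_2||B|^{-2}$. Thus $|\zeta(t)|\le C\jp t(\sup|B|/\inf|B|)^2$, with the supremum and infimum taken along the orbit. Conservation of $H$ gives $\sup|B|\le\inf|B|+C$.
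\end{proof}

Set $g_t=g\circ\Phi_{-t}$ and $F_t=\bar f+g_t$. By Lemma \ref{flow} and our assumptions,
\begin{equation}\label{dF}
|\nabla_vF_t|\le C\jp t\jp v^{1-M}.
\end{equation}

When dealing with $\gp$ we only treat $v_1>0$, since the other sign follows by reflection. We expand
\[
\gp_t=\sum_{j\ne0}g_j(H,v')e^{ij(\theta-\omega t)} .
\]
The functions $j^4g_j$ are uniformly Gevrey, and they are supported in $\{H\in I\}$ for a compact interval $I\subset(\max\bar U,\infty)$. For $\xi\ge0$, let
\[
r(x_1,\xi,H)=\int_{x_1-\xi}^{x_1}\frac{dy}{V(y,H)}
\]
be the time needed to travel the distance $\xi$. On a small complex neighbourhood $\mathcal O$ of $I$, the functions $V^{\pm1},\omega,\theta,\partial_H\theta$ are holomorphic in $H$ and bounded, uniformly in $x_1\in[0,2\pi]$. Moreover, $c\xi\le\Re r\le|r|\le C\xi$ there.

\begin{lem}\label{phase}
Let $G$ be Gevrey and supported in $I$, and let $A$ be holomorphic in $\mathcal O$. If $j\in\Z\setminus\{0\}$, $s\ge0$, $\mu\in\R$ and $|\mu|\xi\le cs$ with $c$ small, then
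\[
\Big|\int G\,A\,e^{ij(\theta-\omega s)+i\mu r}\,dH\Big|\le Ce^{-cs^\gamma}\sup_{\mathcal O}|A| .
\]
Moreover, $\|\rho[g_t]\|_{L^\infty}\le Ce^{-c_0t^\gamma}$ for some $c_0>0$.
\end{lem}

\begin{proof}
We may assume that $s$ is large. The phase is $-js\Theta$, where $\Theta=\omega-\theta/s-\mu r/(js)$ is uniformly close to $\omega$ on $\mathcal O$. Hence $H\mapsto\Theta$ is an analytic change of variable near $I$, with uniform bounds. The integral becomes the Fourier transform, at $js$, of a compactly supported Gevrey function.

Taking $\mu=0$ and $A=1/V$ bounds $\rho[\gp_t]$. The mode $m\ne0$ of $g_t^\perp$ carries the factor $e^{-itm\cdot v'}$, so its integral in $v'$ is $O(e^{-c|mt|^\gamma})$.
\end{proof}

Let $\X=\{\nabla\phi:\phi\in H^1(\T^d)\}$, with the $L^2$ norm, and let $\X_k$ be its subspace of transverse mode $k$. Set $\G=-q\nabla L^{-1}$. When $\beta=h=0$, $L^{-1}$ is the inverse of $-\Delta$, extended by zero on constants. By elliptic regularity, $\G$ maps $H^{-1}$ to $\X$, and $L^p$ to $W^{1,p}$ for $2\le p<\infty$.

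Writing $f=F_t+w$ and $E=\bar E+e$, the Vlasov equation becomes
\begin{equation}\label{weq}
(\partial_t+\mathcal T)w=-e\cdot\nabla_vF_t-\nabla_v\cdot(ew).
\end{equation}
For a field $u(t)\in\X$ we therefore define the linear response
\begin{equation}\label{w1}
w_1[u](t)=\int_t^\infty\big(u(s)\cdot\nabla_vF_s\big)\circ\Phi_{s-t}\,ds,\qquad \K u=\G\rho[w_1[u]] .
\end{equation}
We split $\K=\K_0+\K_1$ according to $F_s=\bar f+g_s$. The flow preserves measure and changes $\jp v$ by a bounded factor. Thus \eqref{dF} and H\"older's inequality give
\begin{equation}\label{crude}
\|\rho[w_1[u]](t)\|_{L^p}\le C\int_t^\infty\jp s\|u(s)\|_{L^p}\,ds,\qquad 2\le p\le\infty .
\end{equation}

\subsection{Invertibility of the linear term}

For $\sigma>0$ we set
\[
\|u\|_\sigma=\|e^{\sigma t}u\|_{L^2(\R;L^2_x)},\qquad \widehat u(\lambda)=\int_\R e^{(\sigma-i\lambda)t}u(t)\,dt .
\]
Write $\psi\circ\Phi_t=e^{it\LL}\psi$, with $\LL$ self-adjoint on $L^2(\T^d\times\R^d)$. On $\X_k$ we have $\widehat{\K_0u}(\lambda)=K_k(\sigma-i\lambda)\widehat u(\lambda)$, where
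\[
K_k(z)u=\G\rho\big[(z-i\LL)^{-1}(u\cdot\nabla_v\bar f)\big],\qquad\Re z>0 .
\]

\subsubsection{Trace estimates}

\begin{lem}\label{trace}
The function $K_k$ is holomorphic with values in the trace class of $\X_k$. There are positive measures $\nu_k$ on $\R$ such that
\[
\|K_k(z)\|_{\rm tr}\le\kappa_k(z):=\int\frac{d\nu_k(\mu)}{|z-i\mu|},\qquad \nu_k([\mu,\mu+1))\le\frac C{\jp{\mu,k}} .
\]
\end{lem}

\begin{proof}
Let $\Pi_\mu=\mathbf 1_{[\mu,\mu+1)}(\LL)$. The weight $p=(1+H-\min\bar U)^{-1}\jp{v'}^{-d}$ is invariant under the flow. For $\psi\in L^2(\T^d)$ of transverse mode $k$, put $A_0\psi=p\psi$ and $A_1\psi=pv_1\psi$. We claim that
\begin{equation}\label{A}
\|\Pi_\mu A_0\|^2\le C\jp k^{-1},\qquad\|\Pi_\mu A_1\|_\HS\le C .
\end{equation}

The first bound is trivial for $k=0$. For $k\ne0$, $\LL$ is the sum of $k\cdot v'$ and of an operator in $(x_1,v_1)$. The spectral measure of $A_0\psi$ is then a convolution of two measures. One has mass at most $C\|\psi\|^2$. The other is the image of $\jp{v'}^{-2d}dv'$ under $v'\mapsto k\cdot v'$, whose density is at most $C/|k|$.

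For the second bound, note that $|\int_0^1e^{ity}dt|\ge c$ for $y\in[0,1]$. It is thus enough to bound $Y=\int_0^1e^{it(\LL-\mu)}A_1\,dt$. If $X_t$ is the position component of $\varphi_t$, then
\[
Y\psi(x,v)=p\int_0^1e^{it(k\cdot v'-\mu)}\,\psi(X_t,x')\,\dot X_t\,dt .
\]
Changing variable to $y=X_t$ shows that $Y$ is an integral operator. Its kernel is bounded by $p$ times the number of crossings of $y$ during $[0,1]$. An orbit has at most two points above $y$, so it suffices to bound the periods from below.

If $v_1$ does not vanish on a closed orbit, the period is at least $c/\jp{v_1}$. Otherwise, both $v_1$ and $\dot v_1$ vanish somewhere, and $\ddot v_1=-\bar U''v_1$ shows that the period is at least $c$. Hence the kernel is bounded by $Cp\jp{v_1}\in L^2$, which proves \eqref{A}.

On $\X_k$, the map $u\mapsto u'$ has squared Hilbert--Schmidt norm $\sum_n|k|^2/(n^2+|k|^2)\le C|k|$ if $k\ne0$, and it vanishes if $k=0$. Consequently, if $m_1,m'$ are bounded, invariant and independent of $x'$, then
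\begin{equation}\label{form}
\big\|u\mapsto\Pi_\mu(m_1A_1u_1+m'\cdot A_0u')\big\|_\HS\le C .
\end{equation}

Now write $K_k(z)=P^*(z-i\LL)^{-1}Q$, where
\[
P=\jp{v'}^{-1}A_0\G^*,\qquad Qu=\jp{v'}\,p^{-1}\,u\cdot\nabla_v\bar f .
\]
The function $\nabla_{v'}\bar f$ is invariant. So is $\partial_{v_1}\bar f/v_1$, because it is the ratio of the differentials in $(x_1,v_1)$ of the invariant functions $\bar f$ and $H$. By (H2), the bound \eqref{form} applies to $Q$. It also applies to $i\LL P=\jp{v'}^{-1}p\,v\cdot\nabla\G^*$, since $\nabla\G^*$ is bounded on $\X_k$ uniformly in $k$. Finally, $\|\G^*\|^2_\HS\le C\sum_n\jp{n,k}^{-2}\le C/\jp k$ on $\X_k$. Together with \eqref{A}, this yields
\[
\|\Pi_\mu Q\|_\HS\le C,\qquad\|\Pi_\mu P\|_\HS\le C\jp{\mu,k}^{-1}.
\]
For a Borel set $J\subset\R$, define
\[
\nu_k(J)=\|\mathbf 1_J(\LL)\jp{\LL,k}^{1/2}P\|_\HS^2+\|\mathbf 1_J(\LL)\jp{\LL,k}^{-1/2}Q\|_\HS^2 .
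\]
The trace bound follows by placing $|z-i\LL|^{-1/2}$ on each of the two factors. The series $\sum_{\mu\in\Z}P^*\Pi_\mu(z-i\LL)^{-1}Q$ converges locally uniformly in trace norm, which gives holomorphy.
\end{proof}

\subsubsection{Resolvent estimates}

We say that $\sigma\in(0,\frac12)$ is \emph{good} if
\begin{equation}\label{good}
\|(1-K_k(\sigma+i\tau))^{-1}\|\le2\exp\Big(\frac{|\log\sigma|^3}{\sigma\jp{\tau,k}}\Big)\qquad\text{for all }\tau\in\R,\ k\in\Z^{d-1}.
\end{equation}

\begin{prop}\label{lines}
For every small $\sigma>0$, the interval $[\sigma,\sigma+\sigma^2]$ contains a good number.
\end{prop}

\begin{proof}
Write $R=\jp{\tau,k}$. Summing over unit intervals in Lemma \ref{trace} gives
\begin{equation}\label{kap}
\kappa_k(s+i\tau)\le C\frac{s^{-1}+\log2R}{R},\qquad\int_\tau^{\tau+1}\kappa_k\big(\tfrac\sigma2+iy\big)\,dy\le C\frac{\log(R/\sigma)}R ,
\end{equation}
and $\kappa_k(s+i\tau)\le Cs^{-1/2}$ for $s\ge1$. Fix $s_*\ge1$ such that $\kappa_k\le\frac12$ on $\{\Re z\ge s_*\}$ for all $k$. We also have $\kappa_k\le\frac12$ when $\Re z\ge\sigma/2$ and $R\ge\sigma^{-2}$. Only the range $R\le\sigma^{-2}$ remains.

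Let $D_k=\det(1-K_k)$. We use the standard inequalities \cite[Chapters IV--V]{GK}
\begin{equation}\label{det}
|D_k|\le e^{\kappa_k},\qquad\|(1-K_k)^{-1}\|\le e^{\kappa_k}/|D_k|,\qquad|D_k|\ge e^{-2\kappa_k}\ \text{ if }\kappa_k\le\tfrac12 .
\end{equation}
In the half-plane $\Omega=\{\Re z>\sigma/2\}$, let $\mathsf P\ge0$ be the Poisson integral of the boundary values of $\kappa_k$. Since $D_k$ is bounded and continuous on $\overline\Omega$, the superharmonic function $W=\mathsf P-\log|D_k|$ is nonnegative. At $z_*=s_*+i\tau$, the Poisson kernel is at most $C\jp{\tau-y}^{-2}$. Hence \eqref{kap} and \eqref{det} give
\begin{equation}\label{base}
W(z_*)\le C|\log\sigma|/R .
\end{equation}

By the Riesz decomposition,
\[
W(z)=W_0(z)+\sum_\zeta\log\frac1{\mathsf d(z,\zeta)},\qquad\mathsf d(z,\zeta)=\frac{|z-\zeta|}{|z+\bar\zeta-\sigma|},
\]
where $W_0\ge0$ is harmonic and $\zeta$ runs over the zeros of $D_k$ in $\Omega$, with multiplicity. Note that
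\begin{equation}\label{hyp}
2\log\frac1{\mathsf d}\ge1-\mathsf d^2=\frac{(2\Re z-\sigma)(2\Re\zeta-\sigma)}{|z+\bar\zeta-\sigma|^2}.
\end{equation}
Each zero with $\Re\zeta\ge3\sigma/4$ and $|\Im\zeta-\tau|\le1$ therefore contributes at least $c\sigma$ to $W(z_*)$. We sum over the $O(\sigma^{-2d})$ relevant integer pairs $(\tau,k)$. All the $D_k$ together then have at most $\sigma^{-2d-2}$ zeros with $\Re\zeta\ge3\sigma/4$. So we can choose $\sigma'\in[\sigma,\sigma+\sigma^2]$ at distance at least $\sigma^{2d+5}$ from the real parts of all the zeros.

Let $z=\sigma'+i\tau$. Since $|z+\bar\zeta-\sigma|\le|z-\zeta|+2\sigma$, we have $\mathsf d(z,\zeta)\ge c\sigma^{2d+4}$. Also,
\[
|z_*+\bar\zeta-\sigma|\le\frac{2s_*-\sigma}{2\sigma'-\sigma}\,|z+\bar\zeta-\sigma| .
\]
By \eqref{hyp}, it follows that
\[
\log\frac1{\mathsf d(z,\zeta)}\le C|\log\sigma|\big(1-\mathsf d(z,\zeta)^2\big)\le\frac{C|\log\sigma|}\sigma\log\frac1{\mathsf d(z_*,\zeta)} .
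\]
Harnack's inequality gives $W_0(z)\le C\sigma^{-1}W_0(z_*)$. With \eqref{base}, we obtain
\[
-\log|D_k(z)|\le W(z)\le\frac{C|\log\sigma|^2}{\sigma R}.
\]
By \eqref{kap} and \eqref{det}, $\sigma'$ is good.
\end{proof}

\subsection{Estimates on the echo term}

We first prove an averaging estimate on passing orbits. Let $\cc(x_1,H)$ be one of the functions $1$, $V$, $V\partial_H\theta$. All three are periodic and $C^2$ in $x_1$. For $\psi\in L^2(\T)$, set $\psi_n(H)=\frac1{2\pi}\int\cc\,\psi\,e^{-in\theta}d\theta$.

\begin{lem}\label{aver}
For $0<\sigma<\frac12$ and $\lambda\in\R$,
\[
\sum_{n\in\Z}\int_I\frac{|\psi_n(H)|^2}{\sigma+|\lambda+n\omega(H)|}\,dH\le C\Lambda(\lambda)\|\psi\|_{L^2}^2,\qquad\Lambda(\lambda):=\frac{\log(\jp\lambda/\sigma)}{\sigma+|\lambda|}.
\]
\end{lem}

\begin{proof}
The term $n=0$ is immediate. In the other terms we change variable to $\mu=n\omega(H)$, so that $dH\le C\,d\mu/\jp\mu$. Fix $\mu$, and let $H_n\in I$ solve $n\omega(H_n)=\mu$ whenever this is possible. Then $\psi_n(H_n)$ is the $L^2(\T)$ scalar product of $\psi$ with $\chi_n=\frac{\omega\cc}{2\pi V}e^{in\theta}$, evaluated at $H_n$.

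With $V_n=V(\cdot,H_n)$, the phase of $\chi_n\overline{\chi_l}$ has derivative
\[
\frac\mu{V_n}-\frac\mu{V_l}=\frac{2\mu(H_l-H_n)}{V_nV_l(V_n+V_l)} ,
\]
and the mean of this derivative over $\T$ is $n-l$. It therefore equals $n-l$ times a function that is bounded in $C^2$ and bounded below by $c$. Two integrations by parts give $|(\chi_n,\chi_l)|\le C\jp{n-l}^{-2}$. By Schur's test, $\sum_n|\psi_n(H_n)|^2\le C\|\psi\|^2$. We conclude with
\[
\int_\R\frac{d\mu}{\jp\mu(\sigma+|\lambda+\mu|)}\le C\Lambda(\lambda).\qedhere
\]
\end{proof}

Since $\gamma>\frac12$, we can fix $\alpha$ and $\vartheta$ with
\[
1-\gamma<\alpha<\tfrac12<\vartheta<1-\alpha .
\]

\begin{prop}\label{echo}
Let $\sigma$ be good and small, and let $T\ge\sigma^{-1/\alpha}$. If $u$ is supported in $[T,2T]$, then
\[
\|(1-\K_0)^{-1}\K_1u\|_\sigma\le CT^{1-2\vartheta}\log T\,\|u\|_\sigma .
\]
Here $(1-\K_0)^{-1}$ is the multiplier $(1-K_k(\sigma-i\lambda))^{-1}$.
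\end{prop}

\begin{proof}
Put $N=T^\vartheta$, so that $N\ge1/\sigma$, and put
\[
\mathcal E(R)=e^{-cT^\gamma}+e^{-c\sigma T/R}.
\]
By \eqref{good}, the multiplier has norm at most $2\exp(T^{1/2}/\jp{\lambda,k})$. It is bounded by a constant when $\jp{\lambda,k}\ge N$. At lower frequencies we use $\gamma>\frac12$ and $\sigma T\ge T^{1-\alpha}$, which give
\begin{equation}\label{beat}
e^{T^{1/2}/R}\,\mathcal E(R)\le C\exp(-cT^{1-\alpha-\vartheta}),\qquad1\le R\le CN .
\end{equation}
This bound absorbs any power of $T$.

By Lemma \ref{flow}, $\nabla_vg_s=\sum_me^{im\cdot(x'-sv')}\Gamma^m_s(x_1,v)$, where the functions $\jp s^{-1}\jp m^{2d}\Gamma_s^m$ are supported in a fixed compact set and are uniformly Gevrey in $v'$. We insert this in \eqref{w1} and integrate in $v'$ first. The contribution of the mode $u_\ell$ to $e^{\sigma t}\|(\K_1u)_k(t)\|_{L^2}$ is then at most
\begin{equation}\label{kernel}
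\frac{CT}{\jp k\jp{k-\ell}^{2d}}\int_t^\infty e^{-\sigma(s-t)-c|\ell s-kt|^\gamma}\,e^{\sigma s}\|u_\ell(s)\|_{L^2}\,ds .
\end{equation}
This is the echo kernel of \cite{MV,BMM}. We distinguish four regions.

\medskip\noindent\emph{Region 1: $|k|\ge N$.}
The integral of $\mathbf 1_{s>t}\,e^{-\sigma(s-t)-c|\ell s-kt|^\gamma}$ in $t$ is at most $C/|k|$. Its integral in $s$ is at most $C/|\ell|$ if $\ell\ne0$, and at most $1/\sigma\le|k|$ if $\ell=0$. In both cases, Schur's test gives the operator norm $C\jp{k-\ell}/|k|$. Summing in $k-\ell$, this region contributes $CTN^{-2}\|u\|_\sigma$.

\medskip\noindent\emph{Region 2: $|k|<N$ and $\ell\ne k$.}
Here $|\ell s-kt|\ge T-|k|(s-t)$. Hence either $|\ell s-kt|\ge T/2$ or $s-t\ge T/(2\jp k)$. The kernel is thus at most $e^{-\sigma(s-t)/2}\mathcal E(\jp k)$, and the contribution is negligible by \eqref{beat}.

\medskip
The remaining terms have $|k|<N$ and $\ell=k$, so they come from $\gp$. We drop the factor $e^{ik\cdot x'}$. Since $\partial_{v_1}=V\partial_H$ at fixed $x_1$, the source $u_k\cdot\nabla_v\gp_s$ is a finite sum of terms
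\[
\Sigma(s)=\cc(x_1,H)\,\phi(s,x_1)\sum_{j\ne0}G_j(H,v')e^{ij(\theta-\omega s)} .
\]
Here $\phi$ is a component of $u_k$ or of $su_k$, so $\|\phi\|_\sigma\le2T\|u_k\|_\sigma$. The functions $j^3G_j$ are uniformly Gevrey, with a fixed compact support. Let $w$ be the corresponding part of $w_1[u]$. It solves
\begin{equation}\label{aa}
(\partial_t+\omega\partial_\theta+ik\cdot v')w=-\Sigma .
\end{equation}
Let $C_1=1+\sup\{|v'|:(x,v)\in\supp g\}$, and write $\mu=\lambda+k\cdot v'$.

\medskip\noindent\emph{Region 3: $|\lambda|\le C_1N$.}
We parametrize the backward orbit by the distance $\xi$ travelled. For $\psi\in L^2(\T)$,
\[
\int\widehat w(\lambda)\psi\,dx_1dv=\int e^{(\sigma-i\lambda)s}\int\!\!\int_0^\infty\frac{\Sigma(s)\,e^{-\sigma r+i\mu r}\,\psi(x_1-\xi)}{V(x_1,H)\,V(x_1-\xi,H)}\,d\xi\,dH\,dx_1\,dv'\,ds .
\]
The factors $\phi$ and $\psi$ do not depend on $H$. The integral in $H$ of the other factors is always at most $Ce^{-c\sigma\xi}$. By Lemma \ref{phase}, it is at most $Ce^{-c\sigma\xi-cT^\gamma}$ when $\xi\le cT/\jp{\lambda,k}$. In all cases it is at most $Ce^{-c\sigma\xi}\mathcal E(\jp{\lambda,k})$. Therefore
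\[
\|\rho[\widehat w(\lambda)]\|_{L^2}\le C\sigma^{-1}T^{1/2}\,\mathcal E(\jp{\lambda,k})\,\|\phi\|_\sigma ,
\]
and this contribution is again negligible by \eqref{beat}.

\medskip\noindent\emph{Region 4: $|\lambda|>C_1N$.}
The full source $u\cdot\nabla_v\gp_s$ is a divergence in $v$. The density $\rho$ and the current $J$ that it produces thus satisfy $\partial_t\rho+\nabla\cdot J=0$. Since $\G\nabla\cdot$ is bounded on $L^2$,
\begin{equation}\label{amp}
\|\G\widehat\rho(\lambda)\|_{L^2}\le CN^{-1}\|\widehat J(\lambda)\|_{L^2}.
\end{equation}
By \eqref{aa}, the Fourier coefficients of $\widehat w$ in $\theta$ are
\[
\widehat w_n(\lambda)=\frac1{\sigma-i(\mu+n\omega)}\sum_jG_j\,\widehat\phi_{n-j}(\lambda+j\omega,H).
\]
We test a component of $\int v\widehat w\,dv$ against $\psi(\lambda,x_1)$, of unit $L^2$ norm and supported in $|\lambda|>C_1N$. For each $v'$, the result is at most
\[
C\sum_j|j|^{-3}\int\!\!\int_I\sum_n\frac{|\psi_n(\lambda,H)|\,|\widehat\phi_{n-j}(\lambda+j\omega,H)|}{\sigma+|\mu+n\omega|}\,dH\,d\lambda ,
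\]
where $\psi_n$ is formed with $\cc=V$ or $\cc=1$. We have $|\mu|\ge N$ and $\mu+n\omega=(\mu+j\omega)+(n-j)\omega$. We apply the Cauchy--Schwarz inequality, shift $\lambda$ by $j\omega$ in the factor containing $\phi$, and use Lemma \ref{aver} on both factors. This gives the bound
\[
C\sum_j|j|^{-3}\Big(\sup_{|y|\ge N}\Lambda(y)\Big)^{1/2}\Big(\sup_{|y|\ge N-C|j|}\Lambda(y)\Big)^{1/2}\|\phi\|_\sigma .
\]
For $|j|\le cN$, both suprema are at most $CN^{-1}\log T$. For the other $j$, we use $\sup\Lambda\le CN\log T$ and $\sum_{|j|>cN}|j|^{-3}\le CN^{-2}$. The sum is thus at most $CN^{-1}\log T\,\|\phi\|_\sigma$. By \eqref{amp}, Region 4 contributes $CTN^{-2}\log T\,\|u\|_\sigma$.
\end{proof}

\subsection{A right inverse in stretched exponential weights}

Let $Z_a$ be the space of fields $u:[T_0,\infty)\to\X$ with norm $\|e^{at^\gamma}u\|_{L^2_tL^2_x}$.

\begin{prop}\label{inverse}
Let $0<a<b$. For every sufficiently large integer $T_0$, there is a linear map $\mathcal R:Z_b\to Z_a$, of norm at most $1$, such that $(1-\K)\mathcal RS=S$ on $[T_0,\infty)$.
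\end{prop}

\begin{proof}
Let $\|S\|_{Z_b}=1$. For integers $j\ge T_0$, set $S_j=\mathbf 1_{[j,j+1)}S$ and $s_j=a\gamma j^{\gamma-1}$. By Proposition \ref{lines}, choose a good $\sigma_j\in[s_j,s_j+s_j^2]$, and set $T_j=\sigma_j^{-1/\alpha}$. Since $1-\gamma<\alpha<\gamma$,
\[
T_j=o(j),\qquad\sigma_j^{-1}|\log\sigma_j|^3=o(j^\gamma),\qquad s_j^2j=o(j^\gamma).
\]

Summing Proposition \ref{echo} over $T=2^nT_j$, $n\ge0$, shows that $(1-\K_0)^{-1}\K_1\mathbf 1_{t\ge T_j}$ has norm at most $\frac12$ for $\|\cdot\|_{\sigma_j}$. A Neumann series and \eqref{good} then give $u_j$, linear in $S_j$, with
\[
u_j-\K_0u_j-\K_1(\mathbf 1_{t\ge T_j}u_j)=S_j,\qquad\|e^{\sigma_j(t-j)}u_j\|_{L^2_tL^2_x}\le e^{-(b-o(1))j^\gamma}.
\]
By concavity, for all $t\ge0$,
\[
at^\gamma\le aj^\gamma+s_j(t-j)\le aj^\gamma+\sigma_j(t-j)+s_j^2j .
\]
Hence $\|u_j\|_{Z_a}\le e^{-(b-a-o(1))j^\gamma}$.

On $[T_0,\infty)$ we have
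\[
(1-\K)u_j=S_j-\K_1(\mathbf 1_{T_0\le t<T_j}u_j).
\]
The last term vanishes for $t\ge T_j$. By \eqref{crude}, its norm in $Z_b$ is at most
\[
CT_j^2e^{bT_j^\gamma}\|u_j\|_{Z_a}\le e^{-(b-a-o(1))j^\gamma}.
\]
Thus $\mathcal R_0S=\sum_ju_j$ satisfies $(1-\K)\mathcal R_0=1-\mathcal D$. The norms of $\mathcal R_0:Z_b\to Z_a$ and $\mathcal D:Z_b\to Z_b$ are at most $\frac12$ for large $T_0$. We take $\mathcal R=\mathcal R_0(1-\mathcal D)^{-1}$.
\end{proof}

\section{A priori estimates on the distribution function}\label{s3}

In this section $e(t)\in\X$ is a given real field on $[T_0,\infty)$, $T_0\ge1$, with $\nabla\cdot e$ locally bounded. We assume that
\[
\varepsilon(t):=\int_t^\infty s\,\|e(s)\|_{L^\infty}\,ds\le1 .
\]
The field $\bar E+e$ is log-Lipschitz in $x$. We denote by $\Phi^e_{s,t}$ its measure-preserving flow from time $t$ to time $s$.

\begin{lem}\label{fe}
The limit $f[e](t)=\lim_{s\to\infty}F_s\circ\Phi^e_{s,t}$ exists uniformly and is constant along the characteristics. The function $w=f[e]-F_t$ solves \eqref{weq} weakly, and
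\begin{equation}\label{wb}
|w(t)|+|w_1[e](t)|\le C\varepsilon(t)\jp v^{1-M}.
\end{equation}
\end{lem}

\begin{proof}
Along a trajectory, the derivative of $(1+\frac12|v|^2+\bar U-\min\bar U)^{1/2}$ is $O(\|e\|_{L^\infty})$. So $\jp v$ changes by a bounded factor. Along almost every trajectory, the derivative of $F_s$ is $e\cdot\nabla_vF_s$. By \eqref{dF} and continuity,
\[
|F_{s'}\circ\Phi^e_{s',t}-F_s\circ\Phi^e_{s,t}|\le C\varepsilon(s)\jp v^{1-M},\qquad s'\ge s\ge t .
\]
This gives the claims on $f[e]$ and $w$. The bound on $w_1$ follows from \eqref{dF}.
\end{proof}

\begin{prop}\label{rem}
With $\eta=\frac1{5(d+1)}$, we have $\|\G\rho[w-w_1[e]](t)\|_{L^\infty}\le C\varepsilon(t)^{1+\eta}$.
\end{prop}

\begin{proof}
\emph{Removing the nearly critical energies.}
For $0<\delta\le1$, let $\mathcal B=H(\{|B|\le\delta\})$. Cover $\T$ by $O(1/\delta)$ intervals of length $\delta$. On those that meet $\{|\bar U'|\le\delta\}$, the oscillation of $\bar U$ is $O(\delta^2)$. Hence the $\delta^2$-neighbourhood of $\mathcal B$ has measure $O(\delta)$.

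Define the invariant cutoff $\chi=\min\{1,\delta^{-2}\operatorname{dist}(H,\mathcal B)\}$. Since $H$ is quadratic in $v_1$, for each $x_1$ the set $\{v_1:\chi\ne1\}$ has measure $O(\delta^{1/2})$. For $\psi\in C^\infty(\T^d)$, \eqref{wb} then gives
\[
\Big|\int(w-w_1)(t)\,(1-\chi)\psi\,dxdv\Big|\le C\delta^{1/2}\varepsilon(t)\|\psi\|_{L^2}.
\]

\emph{The other energies.}
Lemma \ref{flow} applies wherever $\chi>0$. Thus $\zeta(s)=(\chi\psi)\circ\Phi_{t-s}$ satisfies, for $s\ge t$,
\[
|\nabla_v\zeta(s)|\le C\delta^{-2}s\,\jp v\,(|\psi|+|\nabla\psi|)\circ\Phi_{t-s}.
\]
We test the equation $(\partial_s+\mathcal T)(w-w_1)=-\nabla_v\cdot(ew)$ against $\zeta$ and use \eqref{wb}:
\[
\Big|\int(w-w_1)(t)\,\chi\psi\,dxdv\Big|\le\int_t^\infty\!\!\int|e||w||\nabla_v\zeta|\,dxdv\,ds\le C\delta^{-2}\varepsilon(t)^2\|\psi\|_{H^1}.
\]

Taking $\delta=\varepsilon(t)^{2/5}$ gives $\|\rho[w-w_1]\|_{H^{-1}}\le C\varepsilon^{6/5}$. So $\G\rho[w-w_1]$ is $O(\varepsilon^{6/5})$ in $L^2$, and by \eqref{wb} it is $O(\varepsilon)$ in $C^{1/2}$. We conclude with the interpolation inequality $\|u\|_{L^\infty}\le C\|u\|_{L^2}^{1/(d+1)}\|u\|_{C^{1/2}}^{d/(d+1)}$.
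\end{proof}

\section{Construction of solutions: proof of Theorem \ref{main}}\label{s4}

We first treat the Poisson coupling. If $\beta=h=0$, set $\NN=\G$. Otherwise, for $\|\varrho\|_{L^\infty}$ small, the equation
\[
\phi=L^{-1}\big(q\varrho-[h(\bar U+\phi)-h(\bar U)-h'(\bar U)\phi]\big)
\]
has a unique small solution, by contraction in $L^\infty$. Then $\bar U+\phi$ is a potential for the density $\rho[\bar f]+\varrho$, and we set $\NN\varrho=-\nabla\phi$. The bracket is $O(\phi^2)$ and has a small Lipschitz constant. Elliptic regularity therefore gives
\begin{equation}\label{pois}
\begin{gathered}
\|\NN\varrho-\G\varrho\|_{L^\infty}\le C\|\varrho\|_{L^\infty}^2,\qquad\|\NN\varrho_1-\NN\varrho_2\|_{L^2}\le C\|\varrho_1-\varrho_2\|_{H^{-1}},\\
\|\nabla\cdot\NN\varrho\|_{L^\infty}+\|\nabla\cdot\G\varrho\|_{L^\infty}\le C\|\varrho\|_{L^\infty}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
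With $c_0$ from Lemma \ref{phase} and $\eta$ from Proposition \ref{rem}, choose
\[
0<a_0<a_1<a_2<b<b_1<(1+\eta)a_0\le c_0 .
\]
Let $T_0$ be large, and let $\mathcal R:Z_b\to Z_{a_2}$ be given by Proposition \ref{inverse}. The constants below do not depend on $T_0$. Let $\mathcal C$ be the set of real fields $e\in L^2([T_0,\infty);\X)$ such that
\[
\|e(t)\|_{L^\infty}\le e^{-a_0t^\gamma},\qquad\|\nabla\cdot e(t)\|_{L^\infty}\le1\qquad\text{for a.e. }t .
\]
It is closed and convex, and $\varepsilon(t)\le Ct^2e^{-a_0t^\gamma}$ on it. For $e\in\mathcal C$, define
\begin{align*}
S[e]&=\NN\rho[g_t+w]-\K e\\
&=\G\rho[g_t]+\G\rho[w-w_1[e]]+(\NN-\G)\rho[g_t+w].
\end{align*}
By Lemma \ref{phase}, Proposition \ref{rem}, \eqref{wb} and \eqref{pois},
\begin{equation}\label{S}
\|S[e](t)\|_{L^\infty}\le Ce^{-b_1t^\gamma}.
\end{equation}
Set $\mathcal F(e)=\Re\,\mathcal RS[e]$. Since $\K$ is real, $u=\mathcal F(e)$ solves $u=S[e]+\K u$.

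\emph{The map $\mathcal F$ preserves $\mathcal C$.}
We have $\|u\|_{Z_{a_2}}\le C$ and
\[
u=\sum_{i=0}^d\K^iS[e]+\K^{d+1}u .
\]
By \eqref{crude}, each application of $\K$ sends $L^p_x$ to $W^{1,p}_x$, for $p<\infty$, with an arbitrarily small loss in the constant of the weight. The Sobolev embedding gives $\|u(t)\|_{L^\infty}\le Ce^{-a_1t^\gamma}\le e^{-a_0t^\gamma}$. Next, \eqref{pois} and \eqref{wb}, applied to $u=S[e]+\K u$, give $\|\nabla\cdot u(t)\|_{L^\infty}\le Ct^2e^{-a_0t^\gamma}\le1$.

\emph{Compactness.}
The densities $\rho[g_t+w]$ and $\rho[w_1[e]]$ are uniformly bounded. They satisfy continuity equations whose currents are uniformly bounded, by \eqref{wb}. By the Arzel\`a--Ascoli theorem, they lie in a compact subset of $C([T_0,T_1];H^{-1})$ for every $T_1$. By \eqref{pois} and \eqref{S}, the set $S[\mathcal C]$ is precompact in $Z_b$. Hence $\mathcal F(\mathcal C)$ is precompact.

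\emph{Continuity.}
Let $e_n\to e$ in $\mathcal C$. These fields have a common log-Lipschitz modulus. They therefore converge in $L^1_{t,\rm loc}L^\infty_x$, and their flows converge by Osgood's lemma. The limit in Lemma \ref{fe} is uniform in $n$, so $f[e_n]\to f[e]$ pointwise. Dominated convergence gives $S[e_n]\to S[e]$ in $Z_b$.

By Schauder's theorem, $\mathcal F$ has a fixed point $e$. Then $(1-\K)e=S[e]$, that is,
\[
e=\NN\rho[f[e]-\bar f].
\]
When $\beta=h=0$, we also need this density to have zero mean. This holds because $\int g_t\,dxdv=0$, while $\int w\,dxdv$ is constant by \eqref{weq} and tends to zero.

Thus $f=f[e]$ solves \eqref{VP} with $E=\bar E+e$. The estimate of the theorem follows from \eqref{wb} for any $a<a_0$. Nonnegativity follows from the definition of $f[e]$.
\end{proof}

\section{Trapped particles in dimension one: proof of Theorem \ref{sharp}}\label{s5}

The obstruction comes from the turning points. Algebraic rates for linear transport with trapping are studied in \cite{HRSS}. Here we need a lower bound.

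\begin{proof}[Proof of Theorem \ref{sharp}]
The coordinates $(\theta,H)$ are analytic. Hence (i) implies (G2), and so (iii). Clearly (iii) implies (ii).

Assume (ii), and let $e=E-\bar E$. Since $f(t)=f(s)\circ\Phi^e_{s,t}$, we have $f=f[e]$. By \eqref{wb}, $\|\rho[w]\|_{L^\infty}=o(t^{-3/2})$. The Poisson equation $\partial_xe=q\rho[g_t+w]$ then gives
\begin{equation}\label{small}
\|\rho[g_t]\|_{H^{-1}}=o(t^{-3/2}).
\end{equation}

Suppose that $g$ does not vanish on some maximal family of trapped periodic orbits. This family has an analytic angle $\theta$ and frequency $\omega(H)$, and on it $g_t=\sum_{n\ne0}g_n(H)e^{in(\theta-\omega t)}$. At the upper end of the family, a turning point reaches a critical point of $\bar U$, so $\omega\to0$. In particular, $\omega$ is not constant. We can thus choose $j\neq0$ and a turning point $x_0$ of the family with $\bar U'(x_0)\ne0$ and $(g_j\omega')(\bar U(x_0))\ne0$.

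Let $\chi\ge0$ be a smooth bump function with small support around $x_0$, and set
\[
\psi_t(x)=\chi(x)e^{ijt\omega(\bar U(x))},\qquad\text{so that }\|\psi_t\|_{H^1}\le Ct .
\]
We split $\int g_t\psi_t\,dxdv$ with a fixed smooth cutoff near $v=0$. Away from $v=0$, the function $\mathcal T[\omega(\bar U)]=v\,\omega'(\bar U)\bar U'$ does not vanish, and $\mathcal Tg_t$ is bounded. An integration by parts along $\mathcal T$ shows that this part is $O(t^{-1})$.

Near $v=0$, the $n$-th term has phase $t[j\omega(\bar U)-n\omega(H)]$. For $n\ne j$, its derivative in $x$ has modulus at least $ct|n-j|$, so these terms add up to $O(t^{-1})$. For $n=j$, the phase is $-\frac12jt\,\omega'(\bar U)v^2+O(tv^4)$. Stationary phase in $v$ yields
\[
\int g_t\psi_t\,dxdv=c_jt^{-1/2}\int\chi\,g_j(\bar U)\,e^{ij\theta(x,0)}\,|\omega'(\bar U)|^{-1/2}\,dx+O(t^{-1}),\qquad c_j\ne0 .
\]
The integral on the right is nonzero when the support of $\chi$ is small. Hence $\|\rho[g_t]\|_{H^{-1}}\ge ct^{-3/2}$ for large $t$, which contradicts \eqref{small}.
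\end{proof}

\begin{thebibliography}{99}
\bibitem{BMM} J.~Bedrossian, N.~Masmoudi, and C.~Mouhot. Landau damping: paraproducts and Gevrey regularity. \emph{Ann. PDE}, 2:Art.~4, 2016.
\bibitem{BCGIR} D.~Benedetto, E.~Caglioti, A.~Gagnebin, M.~Iacobelli, and S.~Rossi. Scattering problem for Vlasov-type equations on the $d$-dimensional torus with Gevrey data. arXiv preprint, May 2024.
\bibitem{BGK} I.~B. Bernstein, J.~M. Greene, and M.~D. Kruskal. Exact nonlinear plasma oscillations. \emph{Phys. Rev.}, 108:546--550, 1957.
\bibitem{CM} E.~Caglioti and C.~Maffei. Time asymptotics for solutions of Vlasov--Poisson equation in a circle. \emph{J. Statist. Phys.}, 92:301--323, 1998.
\bibitem{CL} S.~Chaturvedi and J.~Luk. Linear and nonlinear phase mixing for the gravitational Vlasov--Poisson system under an external Kepler potential. arXiv preprint, 2024.
\bibitem{D1} B.~Despr\'es. Scattering structure and Landau damping for linearized Vlasov equations with inhomogeneous Boltzmannian states. \emph{Ann. Henri Poincar\'e}, 20, 2019.
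\bibitem{D2} B.~Despr\'es. Trace class properties of the non homogeneous linear Vlasov--Poisson equation in dimension $1+1$. \emph{J. Spectr. Theory}, 11, 2021.
\bibitem{FHR} E.~Faou, R.~Horsin, and F.~Rousset. On linear damping around inhomogeneous stationary states of the Vlasov-HMF model. arXiv:2105.02484.
\bibitem{FRS} E.~Faou, F.~Rousset, and T.~Seetohul. Large time nonlinear dynamics close to inhomogeneous stationary states of the Vlasov-HMF model. arXiv:2609.16998.
\bibitem{GK} I.~C. Gohberg and M.~G. Kre\u\i n. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. Amer. Math. Soc., 1969.
\bibitem{GNR} E.~Grenier, T.~Nguyen, and I.~Rodnianski. Landau damping for analytic and Gevrey data. \emph{Math. Res. Lett.}, 28:1679--1702, 2021.
\bibitem{GL} Y.~Guo and Z.~Lin. The existence of stable BGK waves. \emph{Comm. Math. Phys.}, 352, 2017.
\bibitem{GS} Y.~Guo and W.~Strauss. Instability of periodic BGK equilibria. \emph{Comm. Pure Appl. Math.}, 48, 1995.
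\bibitem{HM} M.~Had\v zi\'c and M.~Moreno. On absence of embedded eigenvalues and stability of BGK waves. arXiv:2412.07025.
\bibitem{HRSS} M.~Had\v zi\'c, G.~Rein, M.~Schrecker, and C.~Straub. Quantitative phase mixing for Hamiltonians with trapping. arXiv preprint, 2024.
\bibitem{HV} H.~J. Hwang and J.~J.~L. Vel\'azquez. On the existence of exponentially decreasing solutions of the nonlinear Landau damping problem. \emph{Indiana Univ. Math. J.}, 58:2623--2660, 2009.
\bibitem{IPWW} A.~D. Ionescu, B.~Pausader, X.~Wang, and K.~Widmayer. Nonlinear Landau damping and wave operators in sharp Gevrey spaces. arXiv:2405.04473.
\bibitem{Lev} B.~Ya. Levin. \emph{Lectures on Entire Functions}. Amer. Math. Soc., 1996.
\bibitem{Lin} Z.~Lin. Nonlinear instability of periodic BGK waves for Vlasov--Poisson system. \emph{Comm. Pure Appl. Math.}, 58, 2005.
\bibitem{LZ} Z.~Lin and C.~Zeng. Small BGK waves and nonlinear Landau damping. \emph{Comm. Math. Phys.}, 306:291--331, 2011.
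\bibitem{Man} G.~Manfredi. Long-time behavior of nonlinear Landau damping. \emph{Phys. Rev. Lett.}, 79:2815, 1997.
\bibitem{MV} C.~Mouhot and C.~Villani. On Landau damping. \emph{Acta Math.}, 207:29--201, 2011.
\bibitem{W} R.~Weder. Asymptotic stability of Bernstein--Greene--Kruskal (BGK) waves, Landau damping, and scattering theory. arXiv:2606.16194.
\end{thebibliography}

\end{document}
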